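# One heavy-tailed prior attains the exact minimax rate over all Besov balls in all $L_r$ losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agapiou, Castillo and Egels showed that oversmoothed heavy-tailed (OT) priors contract at the minimax rate over Besov balls in $L_r$ loss, $r<\infty$, up to an unspecified power of $\log n$. We remove the logarithmic loss. We construct one explicit prior, independent of the sample size, the smoothness and the loss. Its posterior contracts at the exact minimax rate over every Besov ball, simultaneously for all $1\le r\le\infty$ and for derivatives. This holds in the regular zone, in the sparse zone and on the boundary between them. The posterior mean is rate-optimal in all $L_r$ losses at once, which settles a question left open by Schmidt-Hieber. We also determine the exact rate of OT priors with polynomial tails, and show that every OT prior loses a power of $\log n$.

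## 1. Setting and earlier results

### 1.1 The model

We observe the white noise model in wavelet coordinates:
$$X_{jk}=\theta^0_{jk}+n^{-1/2}\xi_{jk},\qquad j\ge-1,\quad 1\le k\le N_j:=\max(1,2^j),$$
where $n\ge3$ and the $\xi_{jk}$ are independent standard normal. The basis $(\psi_{jk})$ is a boundary-corrected wavelet basis of $L_2[0,1]$ of class $C^{m_0}$, $m_0\ge0$ [8]. As in [1], the scaling functions are listed in the first levels. We use only two standard facts about it.

**(W1)** Each $\psi_{jk}$ vanishes outside an interval $I_{jk}$ of length at most $C2^{-j}$. Each point lies in at most $C$ intervals of a given level. Also $\|\psi_{jk}^{(m)}\|_\infty\le C2^{j(m+1/2)}$ for $m\le m_0$.

**(W2)** There is a compactly supported $\psi\neq0$ such that, for large $j$, every function $2^{j/2}\psi(2^jx-k)$, $k\in\mathbb Z$, supported in $[1/4,3/4]$ is a basis element of level $j$.

Write $\theta_j=(\theta_{jk})_k$, and let $|\cdot|_p$ be the $\ell_p$ (quasi-)norm. For $s,F>0$ and $p,q\in(0,\infty]$, the Besov ball is
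$$B=B^s_{pq}(F)=\{\theta:\|\theta\|_B\le F\},\qquad \|\theta\|_B=\Big|\big(2^{j(s+1/2-1/p)}|\theta_j|_p\big)_j\Big|_q .$$
The loss is the $L_r$ norm of the $m$-th derivative:
$$\|\theta\|_{m,r}=\Big\|\sum_j\sum_k\theta_{jk}\psi^{(m)}_{jk}\Big\|_{L_r}.$$
It is $+\infty$ if the series does not converge in $L_r$. Call $(m,r)$ *admissible* if $m\in\{0,\dots,m_0\}$, $1\le r\le\infty$ and
$$\delta:=s-m-(1/p-1/r)_+>0 .$$
For admissible $(m,r)$, the minimax rate $\varepsilon_n=\varepsilon_n(m,r)$ is as follows.

| Zone | Condition | $\varepsilon_n(m,r)$ |
|---|---|---|
| regular | $r<\infty$ and $(2m+1)r<(2s+1)p$ | $n^{-\frac{s-m}{2s+1}}$ |
| critical | $r<\infty$ and $(2m+1)r=(2s+1)p$ | $\left(\frac{\log n}{n}\right)^{\frac{s-m}{2s+1}}(\log n)^{\frac1r(1-\frac pq)_+}$ |
| sparse | otherwise | $\left(\frac{\log n}{n}\right)^{\frac{s-m-1/p+1/r}{2s+1-2/p}}$ |

Throughout we put
$$a=m+\tfrac12,\qquad b=s+\tfrac12,\qquad \alpha=a-\tfrac1r,\qquad\beta=b-\tfrac1p .$$
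For $0<t\le1$ we define
$$\Omega(t)=\begin{cases}t^{1-a/b}&\text{in the regular zone},\\ t^{1-a/b}\,(\log(e/t))^{(1-p/q)_+/r}&\text{in the critical zone},\\ t^{1-\alpha/\beta}&\text{in the sparse zone}.\end{cases}$$
Thus $\varepsilon_n=\Omega(n^{-1/2})$ in the regular zone, and $\varepsilon_n\asymp\Omega(\sqrt{\log n/n})$ in the other two.

### 1.2 The best previous results

**Posterior rates for a range of losses.** Agapiou, Castillo and Egels [1, Theorem 3] treat $m=0$, $p,q\ge1$ and $r<\infty$. They prove that the OT priors of [2] contract at rate $\varepsilon_n(\log n)^D$ for some unspecified $D$. They leave the removal of the logarithms open, even in $L_2$. For $r=\infty$ they sketch an argument under an extra moment condition. Their sequel [3] obtains adaptation for further priors, in $L_2$ and again up to logarithms.

**Exact posterior rates for one loss.** Gao and Zhou [10] obtain the exact $L_2$ rate over Sobolev balls and certain Besov balls with a block prior. Agapiou and Savva [4] obtain it over a range of balls $B^s_{pp}$ with a prior whose tails are matched to $p$. Over Hölder balls, Hoffmann, Rousseau and Schmidt-Hieber [11] obtain the exact $L_\infty$ rate with one prior and the exact $L_2$ rate with another. They point out that the second prior is suboptimal in $L_\infty$.

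**Frequentist estimators.** Universal thresholding is nearly minimax for all losses, but loses a logarithm in the regular zone [9]. Sharper adaptive results are known for procedures built for a given loss [14, 15, 16], and for loss exponents at most $2$ [13]. Schmidt-Hieber [17] constructs one estimator with the exact rate for all $1\le r\le\infty$ over Hölder balls. He explains why it fails on Sobolev balls, and leaves the extension to other spaces open.

## 2. Results

### 2.1 The prior

Divide $\mathbb R\setminus\{0\}$ into *shells* $D_\ell=\{x:2^{\ell-1}<|x|\le2^\ell\}$, $\ell\in\mathbb Z$. The measure
$$\mu(dx)=\delta_0(dx)+\frac{dx}{|x|\log4}$$
gives mass one to $\{0\}$ and to each shell. For $\theta\in\mathbb R^N$, let $k_\ell(\theta)$ be the number of coordinates of $\theta$ in $D_\ell$. Put $\Phi(k)=k\log(eN/k)$, with $\Phi(0)=0$. Fix a constant $A\ge24$ and define
$$W(\theta)=\prod_{\ell:\,k_\ell(\theta)>0}2^{-|\ell|}e^{-A\Phi(k_\ell(\theta))},\qquad \pi_N(d\theta)=Z_N^{-1}W(\theta)\,\mu^{\otimes N}(d\theta).\tag{1}$$

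The **shell prior** $\Pi$ draws the levels independently, with $\theta_j\sim\pi_{N_j}$. The posterior is therefore the product of the posteriors of the levels. We check in Section 3 that $Z_N<\infty$.

On $D_\ell$ we have $2^{-|\ell|}/|x|\asymp(1+x^2)^{-1}$, so a lone nonzero coefficient has a Cauchy-like density. The penalty $k\log(eN/k)$ is familiar from model selection and sparse priors [5, 7], where it is charged to the support. Here it is charged separately to each order of magnitude. A few coefficients that stand out from the rest of their level are then expensive even when the whole level is nonzero. This suppresses the noise spikes that [17] identifies as the obstacle to being optimal in $L_2$ and $L_\infty$ together.

### 2.2 Main theorem

**Theorem 1.** *Let $\Pi$ be the shell prior. For all $s,F>0$ and $p,q\in(0,\infty]$ there are constants $C$ and $C_{m,r}$ such that the following hold for every $n\ge3$.*

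*(i) The posterior contracts in all losses simultaneously:*
$$\sup_{\theta^0\in B}E_{\theta^0}\,\Pi\Big(\|\theta-\theta^0\|_{m,r}>C_{m,r}\,\varepsilon_n(m,r)\text{ for some admissible }(m,r)\,\Big|\,X\Big)\le Cn^{-1/(4s+2)} .$$

*(ii) For every admissible $(0,r)$,*
$$\sup_{\theta^0\in B}E_{\theta^0}\int\|\theta-\theta^0\|_{0,r}^2\,d\Pi(\theta\mid X)\le C_{0,r}^2\,\varepsilon_n(0,r)^2 .$$
*The same bound holds for the mean squared $L_r$ error of the posterior mean.*

Compared with [1, Theorem 3], there is no excess logarithm in any zone, and the cases $r=\infty$, $m\ge1$ and $p,q<1$ are included. Part (ii) extends the simultaneous adaptation of [17] from Hölder balls to all Besov balls. To my knowledge, no procedure, Bayesian or not, was known to have this property.

### 2.3 The exact rate of OT priors

The OT prior of [1] takes $\theta_{jk}=\sigma_j\zeta_{jk}$, where $\sigma_j=2^{-|j|^{1+\nu}}$ and $\nu>0$. Theorem 3 of [1] is the case $\nu=1$. The $\zeta_{jk}$ are independent, with a positive symmetric density $h$ that decreases on $[0,\infty)$. For some $\kappa\ge0$ it satisfies
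$$\log\frac1{h(x)}\le c_1\big(1+\log^{1+\kappa}(1+x)\big)\quad(x\ge0),\qquad \int_x^\infty h\le\frac{c_2}x\quad(x\ge1).\tag{2}$$
Put
$$t_n^-=n^{-1/2}(\log n)^{(1+\nu)/2},\qquad t_n^+=n^{-1/2}(\log n)^{(1+\nu)(1+\kappa)/2}.$$

**Theorem 2.** *Let $\Pi_{\rm OT}$ be an OT prior. For every ball $B$ and every admissible $(m,r)$ there are $c,C>0$ such that, as $n\to\infty$,*
$$\sup_{\theta^0\in B}E_{\theta^0}\Pi_{\rm OT}\big(\|\theta-\theta^0\|_{m,r}>C\,\Omega(t_n^+)\mid X\big)\to0,$$
$$\sup_{\theta^0\in B}E_{\theta^0}\Pi_{\rm OT}\big(\|\theta-\theta^0\|_{m,r}>c\,\Omega(t_n^-)\mid X\big)\to1 .$$

For Student, Cauchy and horseshoe densities we have $\kappa=0$, and the two bounds match. For these densities, the worst-case rate in [1, Theorem 3] is exactly $\Omega(n^{-1/2}\log n)$. The case $r=\infty$ needs no moment condition, as suggested in [1]. In every zone, $\Omega(t_n^-)/\varepsilon_n$ grows like a positive power of $\log n$. So no OT prior satisfies Theorem 1, and a change of prior is necessary.

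### 2.4 Optimality

**Proposition 3.** *For every ball $B$ and every admissible $(m,r)$ there is $c>0$ such that, for large $n$, every possibly randomised estimator $\hat g$ satisfies*
$$\sup_{\theta^0\in B}P_{\theta^0}\Big(\Big\|\hat g-\sum_{j,k}\theta^0_{jk}\psi_{jk}^{(m)}\Big\|_{L_r}\ge c\,\varepsilon_n\Big)\ge\frac13 .$$

A posterior draw is a randomised estimator, so no prior can improve the rates of Theorem 1. Proposition 3 is classical in substance; see [9], and also [12] for the critical logarithm. We include a proof that covers our whole parameter range.

**Conventions.** $\mathbb P$ and $\mathbb E$ refer to the joint law of $(X,\theta)$, where $X\sim P_{\theta^0}$ and $\theta$ is drawn from the posterior. We write $\Delta=\theta-\theta^0$. Constants $c,C$ may depend on the prior, the basis and $(s,p,q,F,m,r)$. They never depend on $n$, $j$ or $\theta^0$.

## 3. The posterior on one level

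In this section $X=\theta^0+n^{-1/2}\xi\in\mathbb R^N$, the vector $\theta^0$ is arbitrary, and the prior is $\pi_N$. Write $L(\theta)=\exp(-n|X-\theta|_2^2/2)$. The letter $T$ denotes a nonempty subset of $\{1,\dots,N\}$.

The function $\Phi$ is increasing and concave on $[0,N]$, hence subadditive. For integers $1\le k\le N$ we have $\Phi(k)\ge\max(k,\log(eN))$ and $\binom Nk\le e^{\Phi(k)}$. Consequently, for $c\ge2$,
$$\sum_Te^{-c\Phi(|T|)}\le N(eN)^{1-c}\le(eN)^{2-c}.\tag{3}$$

Summing over the sets of coordinates that fall in each shell gives
$$1\le Z_N\le\prod_\ell\big(1+2^{-|\ell|}(eN)^{2-A}\big)\le\exp\big(3(eN)^{2-A}\big).$$
So $\pi_N$ is a probability measure. Since $\pi_N(\{0\})=1/Z_N$, the Borel–Cantelli lemma shows that a draw from $\Pi$ is almost surely a finite wavelet sum.

The first lemma says that a posterior draw is, up to constants, no larger than the truth at any scale.

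**Lemma 4.** *With $\mathbb P$-probability at least $1-(eN)^{-5}$,*
$$\#\{i:|\theta_i|>x\}\le16\,\#\{i:|\theta^0_i|>x/16\}\qquad\text{for all }x>0.\tag{4}$$
*On this event, $|\theta|_p\le16^{1+1/p}|\theta^0|_p$ for all $p\in(0,\infty]$.*

*Proof.* Let $S_\ell=\{i:\theta_i\in D_\ell\}$ and $Q_\ell=\{i:|\theta_i^0|\le2^{\ell-4}\}$. Call $\ell$ *spurious* if $k_\ell\ge1$ and $|S_\ell\setminus Q_\ell|\le k_\ell/16$. If no $\ell$ is spurious, then
$$\#\{i:|\theta_i|>x\}\le\sum_{\ell:\,2^\ell>x}k_\ell\le16\sum_{\ell:\,2^\ell>x}|S_\ell\setminus Q_\ell|\le16\,\#\{i:|\theta_i^0|>x/16\}.$$
This is (4). The norm bound follows by integrating against $px^{p-1}dx$, and directly when $p=\infty$. It remains to bound the probability that some $\ell$ is spurious.

Let $E_{\ell,T}$ be the set of $\theta$ for which $\ell$ is spurious and $S_\ell\cap Q_\ell=T$. For $\theta\in E_{\ell,T}$, let $\theta'$ be $\theta$ with the coordinates in $T$ set to zero. We compare the posterior densities at $\theta$ and $\theta'$.

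*The prior.* The count in shell $\ell$ drops from $k=k_\ell(\theta)\ge|T|$ to at most $k/16$. The other counts do not change. Moreover
$$\Phi(k/16)=\frac{\Phi(k)+k\log16}{16}\le\frac{\Phi(k)}4 .$$
Hence
$$W(\theta)\le e^{-\frac34A\Phi(|T|)}\,w_\ell(\theta')\,W(\theta'),$$
where $w_\ell(\theta')=1$ if $k_\ell(\theta')>0$, and $w_\ell(\theta')=2^{-|\ell|}$ otherwise. At most $N$ shells are occupied, so $\sum_\ell w_\ell\le N+3$ everywhere on $\mathbb R^N$.

*The likelihood.* For $i\in T$, put $u=\sqrt n\,\theta_i$ and $v=\sqrt n\,\theta_i^0$. Then $|v|\le|u|/8$. The contribution of coordinate $i$ to $\log(L(\theta)/L(\theta'))$ is
$$u(v+\xi_i)-\tfrac12u^2\le|u||\xi_i|-\tfrac38u^2\le\tfrac23\xi_i^2 .$$

Now integrate over $\theta_T\in D_\ell^T$. Since $\mu(D_\ell)=\mu(\{0\})=1$,
$$\int_{E_{\ell,T}}LW\,d\mu^{\otimes N}\le e^{\frac23|\xi_T|_2^2-\frac34A\Phi(|T|)}\int_{\{\theta_T=0\}}w_\ell\,LW\,d\mu^{\otimes N}.$$
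Put $E_T=\bigcup_\ell E_{\ell,T}$. Summing over $\ell$ and normalising gives
$$\pi_N(E_T\mid X)\le(N+3)\exp\big(\tfrac23|\xi_T|_2^2-\tfrac34A\Phi(|T|)\big).$$

A probability is at most its square root, and $Ee^{\xi_i^2/3}=\sqrt3\le e$. Since $A\ge24$, we get
$$\mathbb P(E_T)\le\sqrt{N+3}\;e^{|T|-9\Phi(|T|)}\le eN\,e^{-8\Phi(|T|)}.$$
By (3), the sum over $T$ is at most $(eN)^{-5}$. ∎

The second lemma says that a posterior draw nevertheless fits the data on every set of coordinates. Put
$$\Lambda=1+\frac{\log n}{\log(eN)},\qquad H_T(x)=\Phi(|T|)+\sum_{i\in T}\log(2+\sqrt n\,|x_i|).$$

**Lemma 5.** *For every $X\in\mathbb R^N$ and every $T$,*
$$\int\exp\big(\tfrac n4|X_T-\theta_T|_2^2\big)\,d\pi_N(\theta\mid X)\le\exp\big((3A+8)\Lambda H_T(X)\big).$$

*Proof.* Write $H=H_T(X)$. Condition on $\theta_{T^c}$, and put $R(z)=W(z,\theta_{T^c})/W(0,\theta_{T^c})$ for $z\in\mathbb R^T$. The conditional expectation of the integrand is
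$$\frac{\int e^{-n|X_T-z|_2^2/4}R(z)\,\mu^{\otimes T}(dz)}{\int e^{-n|X_T-z|_2^2/2}R(z)\,\mu^{\otimes T}(dz)} .\tag{5}$$
We bound this uniformly in $\theta_{T^c}$.

*The numerator.* Let $\eta\in\mathbb R^N$ have $\eta_i=0$, and write $k_\ell=k_\ell(\eta)\le N-1$. By concavity,
$$\Phi(k_\ell+1)-\Phi(k_\ell)\ge\log\frac N{k_\ell+1}\ge0 .$$
With $e_i$ the $i$-th unit vector, it follows that
$$\int\frac{W(\eta+xe_i)}{W(\eta)}\,\mu(dx)\le1+3e^{-A}+\sum_{\ell:\,k_\ell\ge1}\Big(\frac{k_\ell+1}N\Big)^A\le2+\sum_\ell\frac{2k_\ell}N\le4 .$$
Integrating one coordinate at a time, the numerator of (5) is at most $4^{|T|}\le e^{2H}$.

*The denominator.* Subadditivity of $\Phi$ gives $R(z)\ge W(z,0)$. Put $y_i=\sqrt n|X_i|$. Restrict the integral to the box where each $z_i$ has the sign of $X_i$ (positive if $X_i=0$) and
$$y_i+1\le\sqrt n\,|z_i|\le y_i+2 .$$
On this box the Gaussian factor is at least $e^{-2|T|}$. The box has measure at least $\prod_{i\in T}((y_i+2)\log4)^{-1}$. The product of these two bounds is at least $e^{-3H}$.

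It remains to bound $W(z,0)$ from below on the box. Let $D_{\ell_0}$ be the shell containing $n^{-1/2}$, so that $|\ell_0|\log2\le\frac12\log n$. Then $z_i\in D_{\ell_0+d_i}$ with $0\le d_i\le1+\log_2(y_i+2)$. In particular
$$(d_i+1)\log2\le3\log(y_i+2).$$
Let $t_d=\#\{i\in T:d_i=d\}$. Gibbs' inequality, applied with the probability weights $(2^{-d-1})_{d\ge0}$, gives
$$\sum_d\Phi(t_d)=\Phi(|T|)+\sum_dt_d\log\frac{|T|}{t_d}\le\Phi(|T|)+\sum_{i\in T}(d_i+1)\log2\le3H .$$
Each occupied shell contributes at least $\log(eN)$ to the left side. So at most $3H/\log(eN)$ shells are occupied, and
$$-\log W(z,0)\le3AH+\frac{3H}{\log(eN)}\cdot\frac{\log n}2+\sum_{i\in T}d_i\log2\le(3A+3\Lambda)H .$$

Altogether, (5) is at most $\exp((5+3A+3\Lambda)H)$. Since $\Lambda\ge1$, the lemma follows. ∎

**Proposition 6.** *With $\mathbb P$-probability at least $1-3(eN)^{-5}$, inequality (4) holds and*
$$n|\Delta_T|_2^2\le C\Lambda H_T(\theta^0)\qquad\text{for all }T,\tag{6}$$
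*where $C$ depends only on $A$.*

*Proof.* Fix $T$, and consider the two inequalities
$$|\xi_T|_2^2\le24\,\Phi(|T|),\qquad\tfrac n4|X_T-\theta_T|_2^2\le(3A+8)\Lambda H_T(X)+7\,\Phi(|T|).$$
By Markov's inequality, each fails with probability at most $e^{-7\Phi(|T|)}$. For the first we use $Ee^{\xi_i^2/3}\le e$, and for the second we use Lemma 5. By (3), both hold for all $T$ with probability at least $1-2(eN)^{-5}$. On that event,
$$H_T(X)\le H_T(\theta^0)+\sum_{i\in T}|\xi_i|\le H_T(\theta^0)+|T|+|\xi_T|_2^2\le26\,H_T(\theta^0).$$
Now (6) follows from $n|\Delta_T|_2^2\le2n|X_T-\theta_T|_2^2+2|\xi_T|_2^2$. Lemma 4 gives (4). ∎

## 4. Two deterministic lemmas

Fix an admissible $(m,r)$. Then $a<b$, and (W1) gives
$$\|g\|_{m,r}\le C\sum_j2^{j\alpha}|g_j|_r\le C\sum_j2^{ja}|g_j|_\infty.\tag{7}$$

Outside the regular zone we have
$$p\le r,\qquad0<\alpha<\beta\le b,\qquad\alpha/\beta\ge a/b .$$
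For $r=\infty$ this is immediate. For $r<\infty$, the inequality $ar\ge bp$ forces $p<r$, so $\beta-\alpha=\delta>0$. Then $r\alpha\ge p\beta>p\alpha$ gives $\alpha>0$. Finally $\alpha b-a\beta=a/p-b/r\ge0$.

Hence $\Omega(t)\ge t^{1-a/b}$ in every zone. Define the real numbers $j_0$ and $j_*$ by
$$2^{bj_0}=\sqrt n,\qquad j_*=j_0/2 .$$
Then
$$2^{aj_0}n^{-1/2}\le\Omega(t)\qquad\text{for } n^{-1/2}\le t\le1.\tag{8}$$

The next lemma bounds a modulus of continuity, following the optimal recovery approach of [9]. Its critical case uses the pointwise interpolation argument known as Oru's lemma; see [6].

**Lemma 7.** *Let $0<t\le1$ and $J=\delta^{-1}\log_2(1/t)$. Suppose that $\|g\|_B\le C_0$, and that $|g_j|_\infty\le C_0t$ for all $j\le J$. Then $\|g\|_{m,r}\le CC_0\,\Omega(t)$.*

*Proof.* By homogeneity we may take $C_0=1$. If $p>r$, Hölder's inequality bounds the $B^s_{r\infty}$ norm of $g$ by a constant. Replacing $(p,q)$ by $(r,\infty)$ then changes neither $\delta$ nor $\Omega$. So we may assume $p\le r$.

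Put $e_j=2^{j\alpha}|g_j|_r$. For every $j$ we have
$$e_j\le2^{j\alpha}|g_j|_p\le2^{-j(\beta-\alpha)}=2^{-j\delta}.$$
By (7), the levels $j>J$ contribute at most $Ct\le C\Omega(t)$. We may therefore assume that these levels vanish.

We have $|g_j|_r\le t^{1-p/r}|g_j|_p^{p/r}$, where $p/r$ is read as $0$ if $r=\infty$. Thus
$$e_j\le C\min\big\{t2^{ja},\ t^{1-p/r}2^{j\gamma},\ 2^{-j(\beta-\alpha)}\big\},\qquad\gamma:=\alpha-\beta p/r=a-bp/r .$$

*Regular zone.* Here $\gamma<0$. Use the first bound when $2^{jb}\le1/t$, and the second otherwise. Both geometric sums are at most $Ct^{1-a/b}$.

*Sparse zone.* Here $\gamma>0$. Use the second bound when $2^{j\beta}\le1/t$, and the third otherwise. Both geometric sums are at most $Ct^{1-\alpha/\beta}$.

*Critical zone.* Here $a/b=p/r$. Put
$$u_j(x)=\max_k|g_{jk}|1_{I_{jk}}(x)\le t,\qquad U(x)=\max_{j\le J}2^{jb}u_j(x).$$
Using (W1) and splitting the sum at $2^{jb}=U(x)/t$, we get
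$$\Big|\sum_{j,k}g_{jk}\psi_{jk}^{(m)}(x)\Big|\le C\sum_j\min\big\{t2^{ja},\,U(x)2^{-j(b-a)}\big\}\le Ct^{1-p/r}U(x)^{p/r}.$$
Also
$$\int_0^1U^p\le\sum_{j\le J}2^{jbp}\int_0^1u_j^p\le C\sum_{j\le J}\big(2^{j\beta}|g_j|_p\big)^p\le C(J+2)^{(1-p/q)_+}.$$
Hence $\|g\|_{m,r}^r\le Ct^{r-p}(J+2)^{(1-p/q)_+}\le C\,\Omega(t)^r$. ∎

For the lower bounds we need extremal signals. A *cell* is a set of $M$ wavelets of one level, all of the form in (W2). Given a finite family of cells, a *$\tau$-signal* has coefficient $\tau$ on exactly one wavelet of each cell, and zero elsewhere.

**Lemma 8.** *There is $c>0$ such that, for every small $\tau>0$, there is a family of cells of a common size $M\ge16$ with the following properties.*

1. *All its wavelets have pairwise disjoint supports, and their levels satisfy $2^j\ge c\,\tau^{-1/b}$.*
2. *All $\tau$-signals lie in $B$. They have a common norm $\|\cdot\|_{m,r}=V$, and $V\ge c\,\Omega(\tau)$.*
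3. *Outside the regular zone, $M\ge\tau^{-c}$. If $r=\infty$, there is only one cell.*

*Proof.* Every subinterval of $[1/4,3/4]$ of length $C2^{-j}$ contains the support of a wavelet of level $j$, for large $j$. So we can place $K_j$ cells at each large level $j$, with disjoint supports, provided
$$M\sum_jK_j2^{-j}\le c_0$$
for a small constant $c_0\le1$. For the resulting signals,
$$2^{j\beta}|\theta_j|_p=2^{j\beta}\tau K_j^{1/p}\ \text{ at each level used},\qquad V=\|\psi^{(m)}\|_{L_r}\,\tau\Big(\sum_jK_j2^{j\alpha r}\Big)^{1/r}.$$
For a single cell, the last formula reads $V=\|\psi^{(m)}\|_{L_r}\tau2^{j\alpha}$, also when $r=\infty$.

*Regular zone.* Use only the largest $j$ with $2^{jb}\tau\le F$. Take $M=16$ and $K_j=\lfloor c_02^j/16\rfloor$. Then $V\asymp\tau2^{ja}\asymp\tau^{1-a/b}$.

*Sparse zone.* Use only the largest $j$ with $2^{j\beta}\tau\le F$. Take $K_j=1$ and $M=\lfloor c_02^j\rfloor$. Then $V\asymp\tau2^{j\alpha}\asymp\tau^{1-\alpha/\beta}$.

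*Critical zone.* Here $0<\beta<b$, so we can fix $1/b<\gamma_1<\gamma_2<1/\beta$. If $q>p$, let $\mathcal J$ be the set of levels with $\tau^{-\gamma_1}\le2^j\le\tau^{-\gamma_2}$. If $q\le p$, let $\mathcal J$ consist of one such level. For $j\in\mathcal J$ put
$$K_j=\Big\lfloor\big(F|\mathcal J|^{-1/q}2^{-j\beta}/\tau\big)^p\Big\rfloor .$$
The signals then lie in $B$. The quantity inside the floor tends to infinity uniformly over $\mathcal J$, because $\gamma_2\beta<1$.

We also have $K_j2^{-j}\le F^p\tau^{(\gamma_1b-1)p}$. So $M=\lceil\tau^{-(\gamma_1b-1)p/2}\rceil$ satisfies the placement condition for small $\tau$. Since $\alpha r=\beta p$,
$$V^r\asymp\tau^{r-p}|\mathcal J|^{1-p/q}\asymp\Omega(\tau)^r .\qquad∎$$

## 5. Proof of Theorem 1

Let $\theta^0\in B$. Call level $j$ *good* if (4) and (6) hold for it, and *bad* otherwise. By Proposition 6,
$$\mathbb P(j\text{ is bad})\le3(eN_j)^{-5}.\tag{9}$$
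Let $G$ agree with $\Delta$ on the good levels $j\ge j_*$, and vanish on all other levels. None of these definitions involves $(m,r)$.

### Step 1. Two properties of $G$

By Lemma 4, $|G_j|_p\le C|\theta_j^0|_p$ for all $j$. Hence
$$\|G\|_B\le C.\tag{10}$$

Let $j\ge j_*$ and $N=2^j$. Then $\Lambda\le1+4b$. Since $|\theta^0_j|_p\le F2^{-j\beta}$, the $i$-th largest of the numbers $\sqrt n|\theta^0_{jk}|$ is at most $F2^{b(j_0-j)}(N/i)^{1/p}$. Using $\sum_{i\le k}\log(N/i)\le\Phi(k)$, we obtain
$$H_T(\theta_j^0)\le(1+1/p)\,\Phi(|T|)+|T|\log\big(2+F2^{b(j_0-j)}\big).$$
Let $G_{j,(i)}$ be the $i$-th largest of the numbers $|G_{jk}|$. Applying (6) to the set of the $i$ largest coordinates gives
$$n\,G_{j,(i)}^2\le C\big(\log(eN/i)+(j_0-j)_+\big),\qquad1\le i\le N.\tag{11}$$

### Step 2. The bound $\|G\|_{m,r}\le C\varepsilon_n$

We show that (10) and (11) imply this bound for every admissible $(m,r)$.

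*Critical and sparse zones.* Take $t=\sqrt{\log n/n}$. By (11) with $i=1$, we have $|G_j|_\infty\le Ct$ for all $j\le\delta^{-1}\log_2(1/t)$. Lemma 7 and (10) give $\|G\|_{m,r}\le C\Omega(t)\le C\varepsilon_n$.

*Regular zone.* For $j\ge j_*$ and $0<u<\infty$, put
$$M_j(u)=2^{-j}\sum_k|\sqrt n\,G_{jk}|^u .$$
Since $\int_0^1\log^{u/2}(e/x)\,dx<\infty$, inequality (11) gives
$$M_j(u)\le C_u\big(1+(j_0-j)_+\big)^{u/2}.\tag{12}$$
Let $\bar p=\min(p,r)$. By (10) and Jensen's inequality,
$$M_j(\bar p)\le C2^{-b\bar p(j-j_0)} .$$

In this zone $ar<b\bar p$. Choose $\lambda\in(0,1)$ with $ar<\lambda b\bar p$, and define $u\in[r,\infty)$ by $r=\lambda\bar p+(1-\lambda)u$. For $j>j_0$, Hölder's inequality and (12) give
$$M_j(r)\le M_j(\bar p)^\lambda M_j(u)^{1-\lambda}\le C2^{-\lambda b\bar p(j-j_0)} .$$
Now $2^{j\alpha}|G_j|_r=2^{ja}n^{-1/2}M_j(r)^{1/r}$. So (7) yields
$$\|G\|_{m,r}\le\frac C{\sqrt n}\Big(\sum_{j\le j_0}2^{ja}\sqrt{1+j_0-j}+\sum_{j>j_0}2^{ja-\lambda b\bar p(j-j_0)/r}\Big)\le\frac{C2^{aj_0}}{\sqrt n}=C\varepsilon_n .$$

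### Step 3. A crude moment bound

We claim that, for all $j\ge-1$,
$$\big(\mathbb E|\Delta_j|_\infty^4\big)^{1/4}\le Cn^{-1/2}\log(nN_j).\tag{13}$$

Let $Y=n|X_j-\theta_j|_\infty^2/4$. Sum the bound of Lemma 5 over singletons $T$, and use $\Lambda\le2\log n$. This gives $\mathbb E[e^Y\mid X]\le e^\Gamma$, where
$$\Gamma=C\log n\,\big(\log(eN_j)+\log(2+\sqrt n|X_j|_\infty)\big)\ge1 .$$
Thus $\mathbb P(Y>\Gamma+x\mid X)\le e^{-x}$ for $x>0$, and so $\mathbb E[Y^2\mid X]\le C\Gamma^2$.

We have $|\theta_j^0|_\infty\le F2^{-j\beta}$ and $E|\xi_j|_\infty^4\le C\log^2(eN_j)$. Hence $E\Gamma^2\le C\log^4(nN_j)$. Since $\sqrt n|\Delta_j|_\infty\le2\sqrt Y+|\xi_j|_\infty$, the claim (13) follows.

### Step 4. Proof of (i)

Consider the event on which every level $j\ge j_*$ is good, and $|\Delta_j|_\infty\le2^{j_0/4}n^{-1/2}$ for every $j<j_*$. It does not depend on $(m,r)$. By (9), (13) and Markov's inequality, its complement has probability at most
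$$C2^{-5j_0/2}+C(\log n)^5\,2^{-j_0}\le Cn^{-1/(4s+2)},$$
because $2^{-j_0}=n^{-1/(2s+1)}$.

On this event $\Delta-G$ is supported on the levels $j<j_*$. By (7), (8) and $a\ge1/2$,
$$\|\Delta-G\|_{m,r}\le C2^{aj_0/2+j_0/4}n^{-1/2}\le C2^{aj_0}n^{-1/2}\le C\varepsilon_n .$$
Together with Step 2, this proves (i).

### Step 5. Proof of (ii)

Now $m=0$ and $a=1/2$. The array $\Delta-G$ consists of the levels $j<j_*$ and the bad levels $j\ge j_*$. For the latter, Cauchy–Schwarz gives
$$\big(\mathbb E\,|\Delta_j|_\infty^21_{\{j\text{ bad}\}}\big)^{1/2}\le\big(\mathbb E|\Delta_j|_\infty^4\big)^{1/4}\,\mathbb P(j\text{ is bad})^{1/4}.$$
By (7), (9), (13) and Minkowski's inequality,
$$\big(\mathbb E\|\Delta-G\|_{0,r}^2\big)^{1/2}\le\frac C{\sqrt n}\Big(\sum_{j<j_*}2^{j/2}\log n+\sum_{j\ge j_*}2^{j/2-5j/4}\log(nN_j)\Big)\le\frac{C2^{j_0/4}\log n}{\sqrt n}.$$
This is at most $C2^{j_0/2}n^{-1/2}\le C\varepsilon_n$. With Step 2, we obtain the bound in (ii).

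These estimates and (10) also show that $\sum_j2^{j\alpha}\,\mathbb E|\Delta_j|_r<\infty$. So the posterior mean exists in $L_r$ almost surely, and Jensen's inequality transfers the bound to it. ∎

## 6. Proof of Theorem 2

### Three scalar bounds

Consider one coordinate at level $j$, and drop its indices. Its prior density is $h_j(x)=\sigma_j^{-1}h(x/\sigma_j)$, with $\sigma_j\le1$. For every $X$ and every $u>0$,
$$\Pi_{\rm OT}\big(|\theta|>|X|+u/\sqrt n\mid X\big)\le e^{-u^2/2},\tag{14}$$
$$\Pi_{\rm OT}\big(|\theta|>\sqrt{\sigma_j}\mid X\big)\le C\sqrt{\sigma_j}\,e^{n(|X|+\sigma_j)^2/2},\tag{15}$$
$$\Pi_{\rm OT}\big(|\theta-X|>u/\sqrt n\mid X\big)\le\frac{\sqrt n\,e^{-u^2/2}}{h_j(|X|+1)} .\tag{16}$$

For (14), move each point $x$ with $|x|>|X|$ away from the origin by $u/\sqrt n$. The prior density does not increase, and the likelihood is multiplied by at most $e^{-u^2/2}$.

Bound (15) is essentially the estimate used in [1]. By (2), the numerator in Bayes' formula is at most $2c_2\sqrt{\sigma_j}$. Restricting the denominator to $|x|\le\sigma_j$ bounds it from below by $P(|\zeta|\le1)\,e^{-n(|X|+\sigma_j)^2/2}$.

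For (16), the numerator is at most $e^{-u^2/2}$. Restricting the denominator to $|x-X|\le n^{-1/2}$ bounds it from below by $2e^{-1/2}n^{-1/2}h_j(|X|+1)$.

### A high-probability event

Put $u_j=2\sqrt{\log(nN_j)}$. With probability $1-O(n^{-2})$ we have $|\xi_{jk}|\le u_j$ for all $j,k$. We work on this event.

For $j\ge j_*$, put $\lambda_j=\frac14n^{-1/2}j^{(1+\nu)/2}$. Uniformly over $j\ge j_*$ we have $u_j=O(\sqrt j)=o(\sqrt n\lambda_j)$ and $\sqrt n\,\sigma_j\to0$. We claim that the following three statements hold with $\mathbb P$-probability tending to one, uniformly over $\theta^0\in B$.

**(a)** If $j\ge j_*$ and $|\theta^0_{jk}|\le\lambda_j$, then $|\theta_{jk}|\le\sqrt{\sigma_j}$.

**(b)** If $j\ge j_*$ and $|\theta^0_{jk}|>\lambda_j$, then $|\theta_{jk}|\le2|\theta^0_{jk}|$.

**(c)** If $j\le\delta^{-1}\log_2n$, then $|\Delta_{jk}|\le Ct_n^+$.

In case (a), we have $\sqrt n(|X_{jk}|+\sigma_j)\le\frac12j^{(1+\nu)/2}$ for large $n$. The bound (15) is then at most
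$$C\exp\Big(-\big(\tfrac{\log2}2-\tfrac18\big)j^{1+\nu}\Big)\le Ce^{-j^{1+\nu}/5}.$$
Its sum over all $k$ and all $j\ge j_*$ tends to zero.

In case (b), use (14) with $u=u_j$. Outside an event of total probability $O(n^{-2})$, and for large $n$,
$$|\theta_{jk}|\le|\theta^0_{jk}|+2u_j/\sqrt n\le2|\theta^0_{jk}| .$$

In case (c), there are $O(n^{1/\delta})$ coordinates, and each has $|X_{jk}|\le n^C$. By (2),
$$-\log h_j(|X_{jk}|+1)\le C(\log n)^{(1+\nu)(1+\kappa)} .$$
Apply (16) with $u$ a large multiple of $\sqrt n\,t_n^+$, and take a union bound. Since $u_j/\sqrt n\le Ct_n^+$ on these levels, (c) follows.

### The upper bound

Since $\delta<b$, statement (c) covers all levels $j<j_*$. By (7) and (8), these levels contribute at most
$$C2^{aj_0/2}\,t_n^+=o\big(2^{aj_0}n^{-1/2}\big)=o\big(\Omega(t_n^\pm)\big)\tag{17}$$
to $\|\Delta\|_{m,r}$.

For $j\ge j_*$, statements (a) and (b) give $|\Delta_{jk}|\le3|\theta^0_{jk}|+\sqrt{\sigma_j}$. The array $(\sqrt{\sigma_j})_{j,k}$ has finite Besov norm. So the restriction of $\Delta$ to the levels $j\ge j_*$ has Besov norm at most $C$. By (c) and Lemma 7 with $t=t_n^+$, its norm $\|\cdot\|_{m,r}$ is at most $C\,\Omega(t_n^+)$.

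### The lower bound

Let $\theta^0$ be a $\tau$-signal from Lemma 8, with $\tau=c't_n^-$. For large $n$ its levels satisfy $j\ge j_*$, by property 1 of that lemma. Since $j_*\asymp\log n$, we can fix $c'>0$ so small that $\tau\le\lambda_j$ for all $j\ge j_*$.

Then (a) applies to every coordinate with $j\ge j_*$. On the lower levels $\theta=\Delta$, so (17) applies. Therefore
$$\|\theta\|_{m,r}\le C2^{aj_0/2}t_n^++C\sum_{j\ge j_*}2^{ja}\sqrt{\sigma_j}=o\big(\Omega(t_n^-)\big).$$
On the other hand, $\|\theta^0\|_{m,r}\ge c\,\Omega(\tau)\asymp\Omega(t_n^-)$. The triangle inequality finishes the proof. ∎

## 7. Proof of Proposition 3

Apply Lemma 8 with $\tau=c'n^{-1/2}$ in the regular zone, and with $\tau=c'\sqrt{\log n/n}$ otherwise. For a small $c'>0$ and all large $n$, we have $n\tau^2\le\frac14\log M$ and $V\ge c\,\varepsilon_n$.

Choose the active wavelet of each cell uniformly and independently. Let $g=\sum\theta^0_{jk}\psi_{jk}^{(m)}$ be the resulting target. For a cell $\mathcal C$, let $U_{\mathcal C}$ be the union of its supports. Let $v_{\mathcal C}$ be the common value of $\tau\|\psi_{jk}^{(m)}\|_{L_r}$ over the cell.

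Decode each cell by choosing the candidate $\tau\psi_{jk}^{(m)}$ closest to $\hat g$ in $L_r(U_{\mathcal C})$. Distinct candidates are at distance at least $v_{\mathcal C}$. So a decoding error implies
$$\|\hat g-g\|_{L_r(U_{\mathcal C})}\ge v_{\mathcal C}/2 .$$

Given the choices in the other cells, the $M$ hypotheses for $\mathcal C$ have pairwise Kullback–Leibler divergence $n\tau^2$. By Fano's inequality and $M\ge16$, the probability of an error in $\mathcal C$ is at least
$$1-\frac{n\tau^2+\log2}{\log M}\ge\frac12 .$$

If $r=\infty$, there is one cell, $v_{\mathcal C}=V$, and the proof is complete. If $r<\infty$, put
$$Z=V^{-r}\sum_{\mathcal C}v_{\mathcal C}^r\,1_{\{\text{error in }\mathcal C\}}.$$
Then $0\le Z\le1$ and $EZ\ge1/2$, so $P(Z\ge1/4)\ge1/3$. On that event $\|\hat g-g\|_{L_r}\ge\frac12VZ^{1/r}\ge V/8$. The supremum over $B$ is at least the average over the signals. ∎

## 8. Scope

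The results concern rates in the Gaussian white noise model. The constants, including $A\ge24$, are not optimised. Unlike the OT prior, the shell prior has atoms at zero and dependence within each level. We make no claim about the cost of sampling from its posterior.
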